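# A short proof of near-linear mixing for the low-temperature Potts model on Poisson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Galanis, Goldberg, Mifsud, Smolarova and Zhang proved that Glauber dynamics for the low-temperature Potts model on a Poisson Galton–Watson tree with monochromatic boundary mixes in near-linear time. We give a short proof. It rests on one exponential-moment induction for the random tree and one two-block variance inequality, used twice. It needs no classification of vertices, adaptive blocks or centroid decomposition. It also replaces the hypothesis that the number of colours exceeds the mean degree by a condition that allows every $q\ge2$.

## 1. Introduction

Let $T$ be a Galton–Watson tree with $\mathrm{Poi}(d)$ offspring, truncated at depth $h$, and let $|T|$ be its number of vertices. The vertices at depth exactly $h$, if there are any, are *pinned* to colour 1. All other vertices, including leaves of smaller depth, are *free* and form the set $V$. The Potts measure on $[q]^V$ is

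$$\mu(\sigma)\propto\exp\big(\beta\cdot\#\{\text{monochromatic edges of }T\}\big).$$

Glauber dynamics picks a uniformly random vertex and, if it is free, resamples its colour given all the others.

### Previous results

On regular trees with monochromatic boundary, optimal mixing bounds are due to Martinelli, Sinclair and Weitz [MSW04, MSW07]. See [BCSV23, BGPZ26] for cluster dynamics on these trees. On Poisson trees, the recursive method of [BKMP05, MS09] gives a polynomial bound whose exponent grows with $\beta$. The best known result is the main theorem of [CGG+26].

> **Theorem A** ([CGG+26, Theorem 2 and Remark 4]). Let $\theta>1$ and $\kappa,K>0$. For all large enough $d$, all integers $q\ge d^\theta$ and all $\beta>(1+\frac{1.01}{\theta})\frac{\log q}{d}$, the following holds for all large enough $n$. If $h=\lfloor K\log_d n\rfloor$, then with probability at least $1-n^{-\kappa}$ the mixing time, the inverse spectral gap and the inverse log-Sobolev constant are at most $|T|\,n^{O(\beta/\log\log n)}=|T|\,n^{o(1)}$.

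The only proof we know is the original one. It calls a vertex good if it is the root of a large regular subtree, and grows each block until every path leaving it has crossed order $\log\log n$ good vertices. It proves a variance factorisation theorem for such block covers. It bounds the block sizes using two auxiliary branching processes and their generating functions. Since the blocks can have depth of order $\log n$, it then needs a centroid decomposition, and a bound on the degree sums of all small subsets of a block.

### What is new

We give a much shorter proof of a more general statement.

**Theorem 1.** Fix reals $d\ge2$ and $\beta,a>0$, and an integer $q\ge2$. Suppose that for some $s\in(0,1]$,

$$d\,(1-e^{-s\beta})\ \ge\ s\log(e^\beta+q-1)+\log d+3. \tag{$*$}$$

Then for all large enough $h$, with probability at least $1-e^{-ah}$, the mixing time, the inverse spectral gap and the inverse log-Sobolev constant of Glauber dynamics are at most

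$$|T|\,\exp\Big(3\beta(a+1+\log d)\frac{h}{\log h}\Big).$$

**Corollary 2.** For every $\eta>0$ there is $d_0$ such that the conclusion of Theorem A holds, for all $\kappa,K>0$, whenever

$$d\ge d_0,\qquad q\ge2,\qquad \beta\ge(1+\eta)\frac{\log(qd)}{d}.$$

In particular, Theorem A holds.

*Proof.* Take $s=\min\{1,1/(\beta\sqrt d)\}$, so that $s\beta\le d^{-1/2}$. Then $d(1-e^{-s\beta})\ge s\beta d-\frac12$ and $s\log(e^\beta+q-1)\le s\log q+1$. So $(*)$ follows from

$$s(\beta d-\log q)\ge\log d+5.$$

The left side is at least $(1+\eta)\log d$ if $s=1$, and at least $\frac{\eta}{1+\eta}\sqrt d$ if $s<1$. Hence $(*)$ holds for $d\ge d_0(\eta)$. Apply Theorem 1 with $a=1+\frac\kappa K\log d$. For large $n$ we have $e^{-ah}\le n^{-\kappa}$ and $h/\log h=O(\log n/\log\log n)$, as required.

Finally, $q\ge d^\theta$ gives $\log(qd)\le(1+\frac1\theta)\log q$. So the hypotheses of Theorem A imply ours with $\eta=0.01/(\theta+1)$. ∎

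Two observations shorten the proof.

1. **Blocks of fixed depth suffice.** Every edge damps influence by a fixed factor $\lambda<1$, even on a long path or in a dead branch. After this factor is divided out, the total influence of a vertex on its descendants has a bounded exponential moment (Lemma 6). This lemma is the main new ingredient. It lets us use ordinary blocks of depth $O(\log h)$, whose sizes we never need to estimate.
2. **We can afford to lose a factor $1+1/h$ per level.** So we can remove the root and recurse (Lemma 3). The same step, with a cruder constant, handles the inside of a block.

Several tools are classical, and we reprove them in the form we need. Recursion with a two-block inequality appears in [BCC02, Che24]. Bounding relaxation times by degree sums along paths is from [MS09]. The disagreement coupling and the passage from variance to entropy are from [MSW04], and are also used in [CGG+26].

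Sections 2–4 prove Theorem 1. Section 5 is a supplement. It derives the random-cluster version of the theorem, which is the input on trees to the $G(n,d/n)$ sampling algorithm of [CGG+26]. We do not revisit the rest of that application.

### Notation and standard facts

Write $w\prec v$ if $w$ is a child of $v$. Let $c(v)$ be the number of children of $v$, pinned ones included. Let $T_v$ be the set of free vertices in the subtree rooted at $v$, so $T_v=\emptyset$ if $v$ is pinned.

As usual, $\operatorname{Ent}g=\mathbb E[g\log g]-\mathbb Eg\log\mathbb Eg$. For $f:[q]^V\to\mathbb R$ and $S\subseteq V$, put

$$\mathcal V(S)=\mu\big[\operatorname{Var}(f\mid\sigma_{V\setminus S})\big],\qquad \mathcal H(S)=\mu\big[\operatorname{Ent}(f^2\mid\sigma_{V\setminus S})\big],\qquad \mathcal D(S)=\sum_{u\in S}\mathcal V(\{u\}).$$

We say that $\mu$ satisfies $\mathrm{LS}(C)$ if $\mathcal H(V)\le C\,\mathcal D(V)$ for all $f$. The proof of Theorem 1 quotes only three textbook facts.

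**(F1)** Variance and entropy are subadditive under product measures. Thus, if $S$ is a disjoint union of sets $S_i$ with no edges between them, then $\mathcal V(S)\le\sum_i\mathcal V(S_i)$ and $\mathcal H(S)\le\sum_i\mathcal H(S_i)$. See [MSW04, §2].

**(F2)** If every atom of a finite probability space has mass at least $\rho$, then $\operatorname{Ent}g^2\le(2+\log\frac1\rho)\operatorname{Var}g$. This weakens the sharp constant $\frac{\log(1/\rho-1)}{1-2\rho}$ of [DS96, Theorem A.1].

**(F3)** Under $\mathrm{LS}(C)$, the log-Sobolev constant and the spectral gap of Glauber dynamics are at least $1/(C|T|)$. The mixing time is $O\big(C|T|\,(1+\log\log(e/\mu_{\min}))\big)$, where $\mu_{\min}=\min_\sigma\mu(\sigma)$. See [DS96, §3]. The discrete-time bound applies because the transition matrix is an average of orthogonal projections and so has no negative eigenvalues.

## 2. From decay of influence to a log-Sobolev inequality

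In this section $T$ is any finite rooted tree of height at most $h$.

**Lemma 3 (removing a vertex).** Let $v\in B\subseteq S\subseteq V$. Suppose that, for every fixed $\sigma_{V\setminus S}$ and all colours $i,j$, the laws of $\sigma_{S\setminus B}$ given $\sigma_v=i$ and given $\sigma_v=j$ are within total variation distance $\delta$. Then

$$(1-\sqrt\delta)\,\mathcal V(S)\le\mathcal V(B)+\mathcal V(S\setminus\{v\}).$$

*Proof.* Fix $\sigma_{V\setminus S}$ and work in $L^2$ of the conditional measure. Let $P$ and $Q$ be the conditional expectations given $\sigma_v$ and given $\sigma_{S\setminus B}$, respectively.

On the space of mean-zero functions $g$ of $\sigma_v$, the operator $PQ$ is self-adjoint and $\operatorname{osc}g=\max g-\min g$ is a norm. By hypothesis, $\operatorname{osc}(PQg)\le\delta\operatorname{osc}(Qg)\le\delta\operatorname{osc}g$. So the eigenvalues of $PQ$ on this space are at most $\delta$, and

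$$\|Qg\|^2=\langle PQg,g\rangle\le\delta\|g\|^2.$$

We may assume that $f$ has mean zero. Then $\langle Pf,Qf\rangle=\langle QPf,Qf\rangle\le\sqrt\delta\,\|Pf\|\|Qf\|$. With $x=\|Pf\|^2+\|Qf\|^2$, this gives

$$x=\langle f,Pf+Qf\rangle\le\|f\|\sqrt{(1+\sqrt\delta)\,x},$$

so $x\le(1+\sqrt\delta)\|f\|^2$. Therefore

$$\|f-Qf\|^2+\|f-Pf\|^2=2\|f\|^2-x\ge(1-\sqrt\delta)\|f\|^2.$$

Now average over $\sigma_{V\setminus S}$. ∎

Fix an integer $\ell\ge1$ and make the following definitions.

- For $v\in V$, the block $B_v$ is the set of vertices of $T_v$ at distance less than $\ell$ from $v$.
- $\delta_v$ is the largest total variation distance between the laws of $\sigma_{T_v\setminus B_v}$ given two colours of $v$.
- $W$ is the largest value of $\sum_u c(u)$ along a downward path in $V$ with at most $\ell$ vertices.

**Proposition 4.** If $\delta_v\le(h+1)^{-2}$ for all $v\in V$, then $\mu$ satisfies $\mathrm{LS}(C)$ with

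$$C=e\,h\,\ell\,2^\ell e^{\beta W}\Lambda,\qquad\text{where }\Lambda=2+\log q+\beta(W+1).$$

*Proof.* We run three recursions down the tree.

*Step 1: variance in a block.* For $u\in B_v$, apply Lemma 3 to the vertex $u$, with $S=B_v\cap T_u$ and $B=\{u\}$. Fix $\sigma_{V\setminus S}$, and let $\nu$ be the law that $\sigma_{S\setminus\{u\}}$ would have if the edges at $u$ were deleted. Its actual law given $\sigma_u=i$ is $\nu$ reweighted by a factor between $1$ and $e^{\beta c(u)}$, so it is at least $e^{-\beta c(u)}\nu$ for every $i$. We may therefore take $\delta=1-e^{-\beta c(u)}$. Since $1-\sqrt\delta\ge(1-\delta)/2$, Lemma 3 and (F1) give

$$\mathcal V(B_v\cap T_u)\le2e^{\beta c(u)}\Big(\mathcal V(\{u\})+\sum_{w\prec u}\mathcal V(B_v\cap T_w)\Big).$$

Iterating from $u=v$ through at most $\ell$ levels yields $\mathcal V(B_v)\le2^\ell e^{\beta W}\mathcal D(B_v)$.

*Step 2: variance in a subtree.* Apply Lemma 3 with $S=T_v$ and $B=B_v$. Given $\sigma_v$, the colours outside $T_v$ do not affect those inside, so we may take $\delta=(h+1)^{-2}$. With (F1), this gives

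$$\mathcal V(T_v)\le\Big(1+\frac1h\Big)\Big(\mathcal V(B_v)+\sum_{w\prec v}\mathcal V(T_w)\Big).$$

There are at most $h$ free levels, and each vertex lies in at most $\ell$ blocks. Iterating and using Step 1, we get

$$\mathcal V(T_v)\le e\sum_{u\in T_v}\mathcal V(B_u)\le e\,\ell\,2^\ell e^{\beta W}\mathcal D(T_v).\tag{1}$$

*Step 3: entropy.* Fix the colours outside $T_v$, work under the conditional measure, and put $g=\sqrt{\mathbb E[f^2\mid\sigma_v]}$. Since $\mathbb Eg^2=\mathbb Ef^2$ and $\mathbb Eg\ge|\mathbb Ef|$, we have $\operatorname{Var}g\le\operatorname{Var}f$. The vertex $v$ has degree at most $W+1$, so each of its colours has probability at least $e^{-\beta(W+1)}/q$. By the chain rule and (F2),

$$\operatorname{Ent}f^2=\operatorname{Ent}g^2+\mathbb E\operatorname{Ent}(f^2\mid\sigma_v)\le\Lambda\operatorname{Var}f+\mathbb E\operatorname{Ent}(f^2\mid\sigma_v).$$

Averaging over the outside colours and using (F1),

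$$\mathcal H(T_v)\le\Lambda\,\mathcal V(T_v)+\sum_{w\prec v}\mathcal H(T_w).$$

Hence $\mathcal H(V)\le\Lambda\sum_{v\in V}\mathcal V(T_v)$. Each vertex lies in at most $h$ of the sets $T_v$, so (1) completes the proof. ∎

## 3. The total influence has an exponential moment

Put $A=e^\beta+q-2$ and $\lambda=A/(A+1)$. Let $Z_v(j)$ be the total weight of the colourings of the subtree rooted at $v$ that respect the pinning and give $v$ colour $j$. By symmetry $Z_v(2)=\dots=Z_v(q)$. Let $r_v=Z_v(2)/Z_v(1)$.

If $v$ is pinned then $r_v=0$. If $v$ is free, summing over the colours of its children gives

$$r_v=\prod_{w\prec v}F_w,\qquad F_w=\frac{1+Ar_w}{e^\beta+(q-1)r_w}.\tag{2}$$

The denominator of $F_w$ minus its numerator is $(e^\beta-1)(1-r_w)$. So, by induction from the leaves, all $r_v$ and $F_v$ lie in $[0,1]$. Define, also from the leaves up,

$$y_v=\frac{(A+1)r_v}{1+Ar_v}\in[0,1],\qquad I_v=\sum_{w\prec v}Y_w,\qquad Y_v=y_v(1+I_v).$$

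All three vanish at pinned vertices. Unfolding the recursion gives

$$I_v=\sum_{u}\ \prod_{w\in(v,u]}y_w,$$

where $u$ ranges over the strict descendants of $v$, and $(v,u]$ is the path from $v$ to $u$ with $v$ omitted.

**Lemma 5.** For every $v\in V$ we have $\delta_v\le\lambda^\ell I_v$.

*Proof.* Given $\sigma_v$, the colours below $v$ can be generated from the top down, each according to its law given the colour of its parent. A vertex $w$ receives colour 1 with probability $1/(1+(q-1)e^{-\beta}r_w)$ if its parent has colour 1, and with probability $1/(1+Ar_w)$ otherwise. Both probabilities are at least $1/(1+Ar_w)=1-\lambda y_w$.

Couple the processes started from two colours of $v$ as follows. If they agree at the parent of $w$, make them agree at $w$. Otherwise, give $w$ colour 1 in both with probability at least $1-\lambda y_w$. They then disagree at a descendant $u$ at distance $\ell$ with probability at most $\lambda^\ell\prod_{w\in(v,u]}y_w$. If they agree at every such $u$, they agree on all of $T_v\setminus B_v$. A union bound finishes the proof. ∎

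In the rest of this section and in the next, $\mathbb E$ and $\mathbb P$ refer to the random tree.

**Lemma 6.** Assume $(*)$. For every truncation depth $k\ge1$, the root $o$ of the Poisson tree satisfies $\mathbb E\,e^{I_o}\le e$.

*Proof.* If $X_1,X_2,\dots\ge0$ are i.i.d. and $N\sim\mathrm{Poi}(d)$ is independent of them, then

$$\mathbb E\prod_{i\le N}X_i=\exp\big(d(\mathbb EX_1-1)\big).\tag{3}$$

Let $m_k=\mathbb E\,e^{Y_o}-1$ for truncation depth $k$. By (3), $\mathbb E\,e^{I_o}=e^{dm_{k-1}}$. So it suffices to prove by induction that $m_k\le1/d$. When $k=0$ the root is pinned, and $m_0=0$.

We need two pointwise bounds. First, convexity gives $e^{yx}-1\le ye^x$ for $y\in[0,1]$, and we have $y_o\le y_o^s\le(A+1)^sr_o^s$. So, for a free root, (2) gives

$$e^{Y_o}-1\le y_o\,e^{1+I_o}\le e\,(A+1)^s\prod_{w\prec o}F_w^s\,e^{Y_w}.\tag{4}$$

Second, $F_w(1-y_w)\le F_w/(1+Ar_w)\le e^{-\beta}$. Hence $F_w^s(1-y_w)\le\big(F_w(1-y_w)\big)^s\le e^{-s\beta}$, and so $F_w^s\le e^{-s\beta}+y_w$. Since $F_w\le1$ and $y_w\le Y_w\le e^{Y_w}-1$,

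$$F_w^s\,e^{Y_w}\le F_w^s+(e^{Y_w}-1)\le e^{-s\beta}+2(e^{Y_w}-1).\tag{5}$$

Now suppose that $m_k\le1/d$, and take truncation depth $k+1$. The subtrees of the children of $o$ are independent Poisson trees truncated at depth $k$. Combining (3), (4) and (5),

$$m_{k+1}\le e\,(A+1)^s\exp\big(d(e^{-s\beta}-1+2m_k)\big)\le e^3(A+1)^se^{-d(1-e^{-s\beta})}\le\frac1d.$$

The last inequality is exactly $(*)$. ∎

## 4. Proof of Theorem 1

Set

$$t=(a+1+\log d)\,h,\qquad \ell=\lceil4(A+1)\log h\rceil,\qquad z=\sqrt h.$$

Implied constants below may depend on $d,q,\beta,a$.

We have $\mathbb E|V|=\sum_{j<h}d^j\le d^h$. Given the tree down to depth $j<h$, the subtree of each vertex at depth $j$ is a Poisson tree truncated at depth $h-j$. So Lemma 6 gives

$$\mathbb E\sum_{v\in V}e^{I_v}\le e\,d^h.$$

Next, let $N\sim\mathrm{Poi}(d)$. Both $\mathbb Ez^N=e^{d(z-1)}$ and $\mathbb E[Nz^N]=dz\,e^{d(z-1)}$ are at most $e^{2dz}$. Sum $z^{c(v_1)+\dots+c(v_k)}$ over the downward paths $v_1,\dots,v_k$ in $V$ that start at a given vertex. By the branching property, this sum has mean at most $\mathbb E[Nz^N]^{k-1}\,\mathbb Ez^N\le e^{2dzk}$. Summing over $k\le\ell$ and over starting vertices gives

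$$\mathbb E\,z^W\le d^h\,\ell\,e^{2dz\ell}.$$

Since $z\ell=o(h)$, Markov's inequality shows that for large $h$,

$$\mathbb P\Big(\max_{v\in V}I_v>t\ \text{ or }\ W>\frac{2t}{\log h}\Big)\le d^he^{-t}\big(e+\ell e^{2dz\ell}\big)=e^{-(a+1)h+o(h)}\le e^{-ah}.$$

Fix a tree outside this event. Since $\lambda^\ell\le e^{-\ell/(A+1)}\le h^{-4}$, Lemma 5 gives $\delta_v\le th^{-4}\le(h+1)^{-2}$ for all $v\in V$, once $h$ is large. By Proposition 4, $\mu$ satisfies $\mathrm{LS}(C)$ with

$$C\le h^{O(1)}e^{2\beta t/\log h}.$$

Every vertex has at most $W$ children, so $|T|\le(W+1)^h$. Also $\mu_{\min}\ge(qe^\beta)^{-|T|}$, so $\log\log(e/\mu_{\min})=O(h\log h)$. By (F3), all three quantities in the theorem are at most

$$|T|\,h^{O(1)}e^{2\beta t/\log h}\le|T|\,e^{3\beta t/\log h}$$

for large $h$. ∎

## 5. Supplement: the wired random-cluster model

Let $E$ be the edge set of $T$. The wired random-cluster measure on subsets $\omega\subseteq E$ is

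$$\pi(\omega)\propto(e^\beta-1)^{|\omega|}q^{k(\omega)},$$

where $k(\omega)$ counts the components that contain no pinned vertex. Define $\mathrm{LS}(C)$ for $\pi$ as before, with edges as coordinates.

As in [BCSV23, CGG+26], we use the Edwards–Sokal coupling [ES88]. Draw $\sigma\sim\mu$, and keep each monochromatic edge independently with probability $1-e^{-\beta}$. The set $\omega$ of kept edges has law $\pi$.

**Proposition 7.** If $T$ has maximum degree at most $\Delta$ and $\mu$ satisfies $\mathrm{LS}(C)$, then $\pi$ satisfies $\mathrm{LS}\big(e^\beta(c_\beta+2C\Delta e^{\beta\Delta})\big)$, where $c_\beta$ depends only on $\beta$.

*Proof.* Expectations here refer to the coupling. For any edge set $J$, given the states of the edges outside $J$, all edges of $J$ are absent with probability at least $e^{-\beta|J|}$. This has two consequences. The law of $\omega\setminus J$ is at most $e^{\beta|J|}\pi$. Also, for any function $g(\omega)$ and any edge $b$,

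$$D_b:=\mathbb E\big(g(\omega)-g(\omega\setminus\{b\})\big)^2\le e^\beta\,\mathbb E\operatorname{Var}\big(g\mid\omega\setminus\{b\}\big).\tag{6}$$

Put $f(\sigma)=\mathbb E[g^2\mid\sigma]^{1/2}$. Given $\sigma$, the edges are independent. The chain rule, (F1), (F2) and $\mathrm{LS}(C)$ therefore give

$$\operatorname{Ent}_\pi g^2=\mathbb E\operatorname{Ent}(g^2\mid\sigma)+\operatorname{Ent}_\mu f^2\le c_\beta\sum_{b\in E}D_b+C\sum_{v\in V}\mathcal V(\{v\}).\tag{7}$$

Let $E_v$ be the set of edges at $v$. The function $f_v(\sigma)=\mathbb E[g(\omega\setminus E_v)^2\mid\sigma]^{1/2}$ does not depend on $\sigma_v$. Hence

$$\mathcal V(\{v\})\le\mathbb E(f-f_v)^2\le\mathbb E\big(g(\omega)-g(\omega\setminus E_v)\big)^2\le\Delta e^{\beta\Delta}\sum_{b\in E_v}D_b.$$

The second inequality is the triangle inequality in $L^2$, conditionally on $\sigma$. For the third, delete the edges of $E_v$ one at a time, then use Cauchy–Schwarz and the bound on the law of $\omega\setminus J$. Each edge lies in at most two of the sets $E_v$, so (7) and (6) give the claim. ∎

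On the event used in Section 4, we may take $\Delta=W+1=O(h/\log h)$. Also $\log(1/\pi_{\min})=O(|E|)$. So, under the hypotheses of Corollary 2 and with probability at least $1-n^{-\kappa}$, the wired random-cluster Glauber dynamics has mixing time, inverse spectral gap and inverse log-Sobolev constant at most $|E|\,n^{o(1)}$. This recovers [CGG+26, Lemma 13].
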